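\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}

\begin{document}
\title{Well-posedness by L\'evy noise for the incompressible\\ porous media equation with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider buoyancy-driven flow in a porous medium, with no diffusion and with the acceleration term kept in Darcy's law. The density is perturbed by a spatially constant pure-jump transport noise of $\alpha$-stable type. For $\alpha>1$, in every dimension and for arbitrarily weak noise, we prove global existence, pathwise uniqueness and Lipschitz stability for all bounded initial densities. The density is carried by a flow of $C^{1+\delta}$-diffeomorphisms, so an interface between two fluids stays $C^1$ for all time, even in the Rayleigh--Taylor unstable configuration. Smooth solutions almost surely never blow up. The threshold is sharp: regularity of the flow fails for $\alpha\le1$, and stability fails for $\alpha<1$. Without noise, uniqueness fails in dimension $d\ge3$. This carries the regularization mechanism of Flandoli, Gubinelli and Priola, in the jump setting of Brze\'zniak, Priola, Zhai and Zhu, from the linear transport equation to a nonlinear equation of fluid dynamics.
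\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the nonlinear system
\begin{align}
&\partial_t\rho+u\cdot\nabla\rho+\sum_{i=1}^d\partial_i\rho(t-)\diamond\frac{dL^i_t}{dt}=0,\label{eq:rho}\\
&\partial_tu+\mu u+\nabla P=-\rho\,e_d,\qquad \divv u=0,\label{eq:u}
\end{align}
on the torus $\T^d=(\R/2\pi\mathbb Z)^d$, $d\ge2$, together with its characteristic equation
\begin{equation}\label{eq:X}
X_t(x)=x+\int_0^tu_r(X_r(x))\,dr+L_t .
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $P$ the pressure and $\mu\ge0$ the drag coefficient. The noise $L$ is an $\R^d$-valued L\'evy process without Gaussian part, and $\diamond$ is the Marcus integral. We write $\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$ and make one assumption.

\begin{hypothesis}\label{hyp}
There are $\alpha\in(1,2)$ and $c>0$ such that $\operatorname{Re}\psi(\xi)\ge c|\xi|^\alpha$ for all large $|\xi|$.
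\end{hypothesis}

This covers all non-degenerate $\alpha$-stable processes with $\alpha>1$, of any intensity, and their truncated or tempered versions. The noise is a random slip velocity of the dissolved or suspended phase relative to the fluid. It only translates $\rho$, and so dissipates no norm of $\rho$.

\paragraph{Motivation and earlier work.}
When $u$ is a prescribed deterministic H\"older field, \eqref{eq:rho} is linear. Flandoli, Gubinelli and Priola \cite{FGP} showed that Brownian noise makes this equation well posed. Brze\'zniak, Priola, Zhai and Zhu \cite{BPZZ} obtained the analogous result for $\alpha$-stable noise, with H\"older exponent above the threshold $1-\alpha/2$ of \cite{Pr} and further conditions on the exponent or the divergence.

The introduction of \cite{FGP} singles out nonlinear equations as the major next step and describes two obstacles. The velocity becomes random, so the It\^o--Tanaka trick is not available. Moreover, if the velocity is an instantaneous translation invariant function of the solution, a change of frame removes the noise.

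Progress on fluid equations has since relied on other noises. Rough infinite-dimensional noise of Kraichnan type gives uniqueness or a gain of regularity for planar active scalars \cite{CM,GL,BGM,GLP}. Strong noise on high modes prevents blow-up of the Navier--Stokes equations with high probability \cite{FL,Ag}. Constant noise regularizes certain scalar conservation laws \cite{GM}, but there the rough coefficient is again prescribed. Random drifts are treated in \cite{DR,Zh} under Malliavin differentiability assumptions. For jump noise, Ren, Zhai and Zhu \cite{RZZ} proved that Yudovich's theorem for the 2D Euler equation persists. We know of no earlier nonlinear fluid equation which is ill posed without noise and well posed with a pure-jump transport noise.

Equation \eqref{eq:u} is the unsteady Darcy law, the usual momentum balance for porous convection at finite Darcy--Prandtl number \cite{NB,Va}. Any positive coefficient in front of $\partial_tu$, however small, can be absorbed into $\mu$ and $\rho$. If that coefficient is zero, one obtains the incompressible porous media equation and, for two-valued densities, the Muskat problem. These are known for non-uniqueness \cite{CFG,Sz}, for interfaces that overturn into the unstable regime \cite{CCFGL}, and for mixing zones \cite{CCF}. Constant noise cannot affect them, by the second obstacle above. We show that any positive inertia changes this.

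\paragraph{Main results.}
Throughout the paper we fix
\begin{equation}\label{eq:exp}
s=1-\frac\alpha2,\qquad \gamma\in\Big(s,\frac12\Big),\qquad \kappa=\frac{\gamma-s}4,\qquad p=\frac d\kappa .
\end{equation}
Such a $\gamma$ exists exactly when $\alpha>1$, and then $8\kappa<\alpha-1$. Weak solutions are the adapted solutions with bounded density, see Definition \ref{def:sol}.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp} and let $T>0$. Let $\rho_0\in L^\infty(\T^d)$, and let $u_0\in C^\gamma$ be divergence free, for instance $u_0=0$.
\begin{itemize}
\item[(i)] System \eqref{eq:rho}--\eqref{eq:u} has a weak solution on $[0,T]$ with these data, and any two such solutions are indistinguishable.
\item[(ii)] Almost surely $\sup_{t\le T}\|u_t\|_{C^\gamma}<\infty$. There is an adapted family $(X_t)_{t\le T}$ of volume preserving $C^{1+\kappa/2}$-diffeomorphisms of $\T^d$ solving \eqref{eq:X}, and $\rho_t=\rho_0\circ X_t^{-1}$.
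\item[(iii)] If the data of two solutions satisfy $\|\rho^i_0\|_{L^\infty}+\|u_0^i\|_{C^\gamma}\le M$, then
\begin{equation}\label{eq:stab}
\E\sup_{t\le T}\Big(\|\rho^1_t-\rho^2_t\|_{H^{-1}}+\|u^1_t-u^2_t\|_{H^{-s}}\Big)
\le C\Big(\|\rho^1_0-\rho^2_0\|_{H^{-1}}+\|u^1_0-u^2_0\|_{H^{-s}}\Big),
\end{equation}
where $C$ depends only on $M,T,d,\mu,\gamma$ and the law of $L$.
\end{itemize}
\end{theorem}

In particular, suppose that two fluids of different densities are separated by a $C^1$ hypersurface $\Sigma$. At every later time they are separated by the $C^1$ hypersurface $X_t(\Sigma)$. No corner, self-intersection or mixing zone forms, and no Rayleigh--Taylor sign condition is needed.

The second theorem also allows the drag to depend on the density, as in models of viscous fingering.

\begin{theorem}\label{thm:smooth}
Assume Hypothesis \ref{hyp}, and replace the constant $\mu$ in \eqref{eq:u} by $\mu(\rho)$ for an arbitrary $\mu\in C^\infty(\R)$. For all $\rho_0,u_0\in C^\infty$ with $\divv u_0=0$, the local solution that is $C^\infty$ in space is almost surely global.
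\end{theorem}

The third theorem shows that the restriction $\alpha>1$ cannot be removed from Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Let $\mu\ge0$ be constant, let $T>0$, and let $L$ be symmetric, possibly zero.
\begin{itemize}
\item[(a)] Suppose that $\int_\R(1+\psi(re_1))^{-1}dr=\infty$, as for $\alpha$-stable noise with $\alpha\le1$. Then there is a weak solution with $u_0=0$ for which \eqref{eq:X} is uniquely solvable and $X_T$ is almost surely not Lipschitz.
\item[(b)] Suppose that $\psi(\xi)=o(|\xi|)$ as $|\xi|\to\infty$, as for $\alpha$-stable noise with $\alpha<1$. Then \eqref{eq:stab} fails for every $C$, even among smooth solutions with $|\rho_0|\le2$ and $u_0=0$.
\item[(c)] If $L=0$ and $d\ge3$, there are two distinct weak solutions with $\rho_0=0$ and the same $u_0\in\bigcap_{\beta<1}C^\beta$.
\end{itemize}
\end{theorem}

Part (c) is a direct consequence of the examples of Alberti, Bianchini and Crippa \cite{ABC1,ABC2}.

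\paragraph{New contributions.}
Because of inertia, the velocity does not follow the jumps of the density. Averaging along the noise, in the spirit of \cite{CG}, then acts twice. The velocity is a time integral of the shaken density, and should gain $\alpha/2$ derivatives. A particle is shaken through the velocity field, and should need only $1-\alpha/2$ derivatives of it. The two effects close the loop when $\alpha>1$. Three ingredients make this rigorous.
\begin{itemize}
\item[(i)] \emph{A flow theorem for adapted drifts} (Proposition \ref{prop:flow}). We use Zvonkin's transformation \cite{Zv} in the elliptic form of \cite{Pr}, but with the drift frozen at the current time. The transformation is then adapted. The only cost is an $L^p$ bound on $\partial_tu$, which \eqref{eq:u} provides. No Malliavin regularity is needed.
\item[(ii)] \emph{Smoothing of time averages} (Propositions \ref{prop:avg} and \ref{prop:avgdiff}). The dual construction yields an exact formula for $\int_0^t\rho_r\,dr$, valid for every bounded weak solution.
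\item[(iii)] \emph{A stability estimate below the Lipschitz level.} The velocity is only H\"older, so the uniqueness arguments of Yudovich and DiPerna--Lions do not apply. We combine (i) and (ii) in negative Sobolev norms. The resulting constant is $\exp(C\|u\|_{C^\gamma}^2)$, and (ii) shows that it is integrable.
\end{itemize}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only that the force in \eqref{eq:u}, after projection onto divergence free fields, is a Fourier multiplier of order zero applied to $\rho$. It therefore also covers, for example, the relaxed quasi-geostrophic law $\partial_tu+\mu u=\nabla^\perp(-\Delta)^{-1/2}\rho$. We do not treat a convective term $u\cdot\nabla u$, nor uniqueness for rough data when $\mu$ depends on $\rho$. We do not decide whether uniqueness itself fails for stable noise with $\alpha\le1$.
\end{remark}

\paragraph{Plan of the paper.}
Section \ref{sec:pre} contains the definitions and the analytic estimates. Sections \ref{sec:flow} and \ref{sec:avg} treat the linear equation with an adapted drift. Section \ref{sec:uni} proves uniqueness and parts (ii) and (iii) of Theorem \ref{thm:main}. Section \ref{sec:ex} proves Theorem \ref{thm:smooth} and the existence of weak solutions. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

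\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The torus carries normalized Lebesgue measure, and differences of flows are computed on their lifts to $\R^d$. Let $(\Delta_j)_{j\ge0}$ be the Littlewood--Paley blocks, and put $S_j=\sum_{i\le j}\Delta_i$. For $\sigma\in\R$ set $\|f\|_{C^\sigma}=\sup_j2^{j\sigma}\|\Delta_jf\|_{L^\infty}$. For positive non-integer $\sigma$ this is equivalent to the H\"older norm. The Leray projection $\Pi$, which is the identity on constants, is bounded on $C^\sigma$, on $H^\sigma$, and on $L^q$ for $1<q<\infty$.

We use two standard facts \cite[Chapter 2]{BCD}. The first is Bernstein's inequality $\|S_jf\|_{L^\infty}\le C2^{jd/q}\|f\|_{L^q}$, which gives $L^p\subset C^{-\kappa}$. The second is that, if $\sigma>0$ and $f_j$ has spectrum in $\{|k|\le C2^j\}$, then
\begin{equation}\label{eq:LP}
\Big\|\sum_jf_j\Big\|_{C^\sigma}\le C\sup_j2^{j\sigma}\|f_j\|_{L^\infty},\qquad
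\Big\|\sum_jf_j\Big\|_{H^\sigma}^2\le C\sum_j2^{2j\sigma}\|f_j\|_{L^2}^2 .
\end{equation}

\subsection{The L\'evy process}
We work on any filtered probability space satisfying the usual conditions, on which $L$ is a L\'evy process with respect to the filtration. Its L\'evy measure is $\nu$, its compensated jump measure is $\tilde N$, its generator is $A$, and $\mathcal P_tf=\E f(\cdot+L_t)$. Put $\HH=L^2(\nu)$, and write $C^\sigma(\HH)$ and $H^\sigma(\HH)$ for the spaces of $\HH$-valued functions. For $\lambda\ge2$ define
\[
R=(\lambda-A)^{-1}=\int_0^\infty e^{-\lambda t}\mathcal P_t\,dt,\qquad \D f(x)(z)=f(x+z)-f(x).
\]
The corresponding operators for $-L$ are $\bar R$, which is the $L^2$-adjoint of $R$, and $\bar\D f(x)(z)=f(x-z)-f(x)$.

For $\mathsf m_t=\int_0^t\!\int F_r(z)\tilde N(dr,dz)$ and $q\ge2$, Kunita's inequality \cite[Theorem 2.11]{Ku} gives
\begin{equation}\label{eq:Kunita}
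\E\sup_{r\le t}|\mathsf m_r|^q\le C_{q,T}\,\E\int_0^t\big(\|F_r\|_{L^2(\nu)}^q+\|F_r\|^q_{L^q(\nu)}\big)dr,\qquad t\le T.
\end{equation}
If $\mathsf m$ is real, $|F|\le b$ and $\int_0^T\|F_r\|_\HH^2dr\le v$, then the martingale Bernstein inequality \cite{DvZ} gives
\begin{equation}\label{eq:Bern}
\PP\Big(\sup_{t\le T}|\mathsf m_t|>a\Big)\le2\exp\Big(-\frac{a^2}{2(v+ab)}\Big).
\end{equation}

\subsection{Definition of solutions}
Let $u$ be an integrable divergence free field. We call a bounded function $\theta$ a \emph{weak$^*$ solution with drift $u$} if $\tilde\theta_t=\theta_t(\cdot+L_t)$ is weakly$^*$ continuous in $L^\infty$ and
\[
\partial_t\tilde\theta+\divv(\tilde u\tilde\theta)=0,\qquad \tilde u_t=u_t(\cdot+L_t),
\]
in the sense of distributions. This is the pathwise form of \eqref{eq:rho}; compare \cite[Appendix D]{BPZZ}. If $u$ and $\theta$ are adapted, the product rule applied to $\hat\theta_t(k)=e^{-ik\cdot L_t}\hat{\tilde\theta}_t(k)$ shows that it is equivalent to the It\^o form of the Marcus equation:
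\begin{equation}\label{eq:Ito}
d\hat\theta_t(k)=-\big(\overline{\psi(k)}\,\hat\theta_t(k)+ik\cdot\widehat{u_t\theta_t}(k)\big)dt+\int(e^{-ik\cdot z}-1)\hat\theta_{t-}(k)\,\tilde N(dt,dz),\qquad k\in\mathbb Z^d.
\end{equation}

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:rho}--\eqref{eq:u} on $[0,T]$ is an adapted pair $(\rho,u)$ such that, almost surely, $\sup_t\|\rho_t\|_{L^\infty}$ is at most some deterministic constant, $\rho$ is a weak$^*$ solution with drift $u$, and
\begin{equation}\label{eq:mild}
u_t=e^{-\mu t}u_0-\int_0^te^{-\mu(t-r)}\Pi(\rho_re_d)\,dr .
\end{equation}
\end{definition}

\begin{definition}
A divergence free process $u_t=u_0+\int_0^t\dot u_r\,dr$ is a \emph{$B$-admissible drift} if $u_0$ is deterministic, $\dot u$ is progressively measurable with values in $L^p$, and $\|u_t\|_{L^p}+\|\dot u_t\|_{L^p}\le B$ on $[0,T]\times\Omega$.
\end{definition}

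\subsection{Resolvent and product estimates}
Hypothesis \ref{hyp} is in force until the end of Section \ref{sec:ex}. It holds for $-L$ as well, so the lemmas below also apply to $\bar R$ and $\bar\D$.

\begin{lemma}\label{lem:res}
For $\sigma\in\R$ the following estimates hold, with $C$ independent of $\lambda\ge2$:
\begin{align}
\|Rf\|_{C^{\sigma+\alpha-2\kappa}}&\le C\lambda^{-\kappa/2}\|f\|_{C^\sigma},&
\|Rf\|_{H^{\sigma+\alpha-2\kappa}}&\le C\lambda^{-\kappa/2}\|f\|_{H^\sigma},\label{eq:R}\\
\|\D Rf\|_{C^{\sigma+\alpha/2-\kappa}(\HH)}&\le C\|f\|_{C^\sigma},&
\|\D Rf\|_{H^{\sigma+\alpha/2}(\HH)}&\le C\|f\|_{H^\sigma}.\label{eq:DR}
\end{align}
The estimates \eqref{eq:R} also hold for $\HH$-valued $f$.
\end{lemma}

\begin{proof}
We have $1+\operatorname{Re}\psi(k)\ge c(1+|k|)^\alpha$ and $\int|e^{ik\cdot z}-1|^2\nu(dz)=2\operatorname{Re}\psi(k)$. Since $R$ has symbol $(\lambda+\psi)^{-1}$, the Sobolev estimates follow from Parseval's identity.

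The semigroup contracts $L^\infty$, and a block contains $O(2^{jd})$ frequencies. Using $\min(1,y)\le y^{\kappa/d}$, we get
\begin{equation}\label{eq:decay}
\|\mathcal P_t\Delta_jf\|_{L^\infty}\le\min\big(1,C2^{jd}e^{t-ct2^{j\alpha}}\big)\|\Delta_jf\|_{L^\infty}
\le C2^{j\kappa}e^{t-c't2^{j\alpha}}\|\Delta_jf\|_{L^\infty}.
\end{equation}
Integration against $e^{-\lambda t}$ gives the factor $C2^{j\kappa}(\lambda+2^{j\alpha})^{-1}\le C\lambda^{-\kappa/2}2^{-j(\alpha-2\kappa)}$. This proves \eqref{eq:R}.

For the remaining estimate we use the reverse Poincar\'e argument of \cite{BGL}. If $g$ is smooth and real, then $A(g^2)-2gAg=\|\D g\|_\HH^2$. Hence, by Jensen's inequality,
\[
\mathcal P_t(g^2)-(\mathcal P_tg)^2=\int_0^t\mathcal P_r\|\D\mathcal P_{t-r}g\|_\HH^2\,dr\ge t\,\|\D\mathcal P_tg\|_\HH^2 .
\]
It follows that $\|\D\mathcal P_t\Delta_jf\|_{L^\infty(\HH)}\le(2/t)^{1/2}\|\mathcal P_{t/2}\Delta_jf\|_{L^\infty}$. Now insert \eqref{eq:decay} and integrate against $e^{-\lambda t}$.
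\end{proof}

For a divergence free field $v$ we interpret $v\cdot\nabla f$ as $\divv(vf)$.

\begin{lemma}
Let $v\in L^p$ be divergence free and let $0\le\sigma\le1$. Then
\begin{align}
\|v\cdot\nabla f\|_{H^{\sigma-1-\kappa}}&\le C\|v\|_{L^p}\|f\|_{H^\sigma},\label{eq:P1}\\
\|v\cdot\nabla f\|_{H^{-\sigma}}&\le C\|v\|_{H^{-\sigma}}\|\nabla f\|_{L^\infty}.\label{eq:P2}
\end{align}
Moreover,
\begin{align}
\|fg\|_{H^s}&\le C\big(\|f\|_{L^p}\|g\|_{H^{s+\kappa}}+\|f\|_{C^\gamma}\|g\|_{L^2}\big),\label{eq:P3}\\
\|fg\|_{C^{\gamma-\kappa}}&\le C\big(\|f\|_{L^p}\|g\|_{C^\gamma}+\|f\|_{C^\gamma}\|g\|_{L^\infty}\big),\label{eq:P4}\\
\|fF\|_{H^{-s}(\HH)}&\le C\|f\|_{H^{-s}}\|F\|_{C^{1/2}(\HH)}.\label{eq:P5}
\end{align}
\end{lemma}

\begin{proof}
The Sobolev embedding gives $\|vf\|_{H^{-\kappa}}\le C\|v\|_{L^p}\|f\|_{L^2}$. This proves \eqref{eq:P1} for $\sigma=0$ and $\sigma=1$, and the other cases follow by interpolation.

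For \eqref{eq:P2}, write $\langle v\cdot\nabla f,g\rangle=\langle v,\Pi(g\nabla f)\rangle$. The curl of $g\nabla f$ is $\nabla g\wedge\nabla f$. Thus $g\mapsto\Pi(g\nabla f)$ has norm at most $C\|\nabla f\|_{L^\infty}$ on $L^2$ and on $H^1$, hence on $H^\sigma$.

For \eqref{eq:P3} and \eqref{eq:P4}, apply \eqref{eq:LP} to
\begin{equation}\label{eq:Bony}
fg=\sum_jS_jf\,\Delta_jg+\sum_j\Delta_jf\,S_{j-1}g,
\end{equation}
using $\|S_jf\|_{L^\infty}\le C2^{j\kappa}\|f\|_{L^p}$ and $0<s<\gamma$.

Finally, since $s<1/2$, the Gagliardo seminorm gives $\|(F,g)_\HH\|_{H^s}\le C\|F\|_{C^{1/2}(\HH)}\|g\|_{H^s(\HH)}$. Estimate \eqref{eq:P5} is the dual statement.
\end{proof}

Put $K_vf=R(v\cdot\nabla f)$ and $\bar K_vf=\bar R(v\cdot\nabla f)$.

\begin{lemma}\label{lem:K}
Let $v$ be divergence free. On each of the spaces $L^2$, $H^{1/2}$, $C^{1/2}$ and $C^{1+\kappa}$, scalar or $\HH$-valued, $\|K_v\|\le C\lambda^{-\kappa/2}\|v\|_{L^p}$. If $\|v\|_{L^p}\le B$ and $\lambda\ge\lambda(B)$, then $\|(1\pm K_v)^{-1}\|\le2$ on these spaces, and
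\begin{equation}\label{eq:Kneg}
\|(1\pm K_v)^{-1}F\|_{H^{-s}(\HH)}\le C(1+\|v\|_{C^\gamma})\|F\|_{H^{-s}(\HH)}.
\end{equation}
The same holds for $\bar K_v$.
\end{lemma}

\begin{proof}
By \eqref{eq:R} and $\alpha-1>4\kappa$, the operator $R$ gains at least $1+2\kappa$ derivatives, with norm $C\lambda^{-\kappa/2}$. The Sobolev cases therefore follow from \eqref{eq:P1}. Since $L^p\subset C^{-\kappa}$, the operator $v\cdot\nabla$ maps $C^{1+\kappa}$ to $C^{-\kappa}$ and $C^\kappa$ to $C^{-1-\kappa}$, with norm at most $C\|v\|_{L^p}$. This gives the bound on $C^{1+\kappa}$ and on $C^\kappa$, and by interpolation on $C^{1/2}$. For large $\lambda$ all these norms are at most $1/2$.

The $L^2$-adjoint of $K_v$ is $K'g=-v\cdot\nabla\bar Rg$. By \eqref{eq:P3} and \eqref{eq:R}, for $\lambda\ge\lambda(B)$,
\[
\|K'g\|_{H^s}\le\tfrac12\|g\|_{H^s}+C\|v\|_{C^\gamma}\|g\|_{L^2},\qquad \|K'g\|_{L^2}\le\tfrac12\|g\|_{L^2}.
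\]
By induction, $\|(K')^ng\|_{H^s}\le2^{-n}(1+2Cn\|v\|_{C^\gamma})\|g\|_{H^s}$. Summing over $n$ and dualizing proves \eqref{eq:Kneg} for scalar functions. Expansion in an orthonormal basis of $\HH$ gives the general case.
\end{proof}

From now on $\lambda$ is fixed and large in terms of $B$. Constants $c,C>0$ may depend on $d,\gamma,T,\mu$, the law of $L$, and the bounds $B$ and $M$. They do not depend on the bound $\Lambda\ge1$ for the $C^\gamma$ norm of the drift, unless we write $C_\Lambda$.

\section{A regular stochastic flow for adapted drifts}\label{sec:flow}

\begin{proposition}\label{prop:flow}
To each $B$-admissible drift $u$ with $\sup_t\|u_t\|_{C^\gamma}\le\Lambda$ one can associate an adapted family $(X_t)_{t\le T}$ of volume preserving diffeomorphisms solving \eqref{eq:X}, with the following properties.
\begin{itemize}
\item[(i)] $\sup_x\E\sup_t|\nabla X_t(x)|^2\le e^{C\Lambda^2}$ and $\E\sup_t\|\nabla X_t\|_{C^{\kappa/2}}\le C_\Lambda$.
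\item[(ii)] Almost surely, for all $t\le T$, every weak$^*$ solution $\theta$ on $[0,t]$ with drift $u$ satisfies $\theta_t=\theta_0\circ X_t^{-1}$.
\item[(iii)] Let $u^1,u^2$ be two such drifts, let $w=u^1-u^2$, and let $\tau\le T$ be a stopping time. Then
\[
\E\sup_{t\le\tau}\|X^1_t-X^2_t\|_{L^2}^2\le C\|w_0\|_{H^{-1}}^2+C\,\E\int_0^\tau\Big(\Lambda^2\|X^1-X^2\|_{L^2}^2+\|w\|_{H^{-s}}^2+\|\dot w\|_{H^{-1}}^2\Big)dt.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that all spatial derivatives of $u$ and $\dot u$ are bounded by deterministic constants. Then \eqref{eq:X} defines a smooth volume preserving flow path by path. None of the estimates will depend on these extra bounds.

\emph{Step 1: the transformation.} Let $U_t=(1-K_{u_t})^{-1}Ru_t$. This process is adapted, and
\begin{equation}\label{eq:U}
\lambda U-AU-u\cdot\nabla U=u,\qquad \dot U=(1-K_u)^{-1}R(\dot u+\dot u\cdot\nabla U).
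\end{equation}
Lemmas \ref{lem:res} and \ref{lem:K} give $\|U\|_{C^{1+\kappa}}\le C\lambda^{-\kappa/2}B$. So, for large $\lambda$,
\begin{equation}\label{eq:Ub}
\|\nabla U\|_{L^\infty}\le\tfrac12,\qquad\|U\|_{C^{1+\kappa}}+\|\dot U\|_{C^{1+\kappa}}\le C.
\end{equation}
Write $U=RF$ with $F=u+u\cdot\nabla U$. Repeated use of \eqref{eq:R} in this identity and its time derivative shows that $U$ and $\dot U$ are smooth in $x$, with deterministic bounds. By \eqref{eq:P4} and \eqref{eq:R},
\[
\|F\|_{C^{\gamma-\kappa}}\le C\Lambda+CB\|U\|_{C^{1+\gamma}}\le C\Lambda+CB\lambda^{-\kappa/2}\|F\|_{C^{\gamma-\kappa}}.
\]
For large $\lambda$ the last term can be absorbed. Since $\gamma-2\kappa+\alpha/2=1+2\kappa$, estimate \eqref{eq:DR} yields
\begin{equation}\label{eq:DU}
\|\D U\|_{C^{1+\kappa}(\HH)}\le C\Lambda .
\end{equation}
The Fourier coefficients of $U$ are adapted, absolutely continuous in time and rapidly decreasing. We may therefore apply It\^o's formula to $U_t(X_t)$ term by term. By \eqref{eq:U}, the process $Y_t=X_t+U_t(X_t)$ satisfies
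\begin{equation}\label{eq:Y}
dY_t=(\lambda U_t+\dot U_t)(X_t)\,dt+\int\D U_t(X_{t-})(z)\,\tilde N(dt,dz)+dL_t .
\end{equation}

\emph{Step 2: the derivative.} The same computation, applied to the gradient of \eqref{eq:U}, shows that $J_t=(I+\nabla U_t(X_t))\nabla X_t$ solves
\[
dJ_t=\mathsf a_t(X_t)J_t\,dt+\int\mathsf c_t(X_{t-})(z)J_{t-}\,\tilde N(dt,dz),
\]
where $\mathsf a=\nabla(\lambda U+\dot U)(I+\nabla U)^{-1}$ and $\mathsf c=(\D\nabla U)(I+\nabla U)^{-1}$. By \eqref{eq:Ub} and \eqref{eq:DU},
\[
\|\mathsf a\|_{C^\kappa}+\sup_z\|\mathsf c(\cdot)(z)\|_{C^\kappa}\le C,\qquad\|\mathsf c\|_{C^\kappa(\HH)}\le C\Lambda .
\]
The inequalities of Doob and Gronwall give $\E\sup_t|J_t(x)|^2\le e^{C\Lambda^2}$. This is the first bound in (i).

For every $q\ge2$, the field $\mathsf c$ is also bounded and $\kappa$-H\"older with values in $L^q(\nu)$. Thus \eqref{eq:Kunita} gives $\E\sup_t|J_t(x)|^q\le C_{q,\Lambda}$, and hence $\E\sup_t|X_t(x)-X_t(y)|^q\le C_{q,\Lambda}|x-y|^q$.

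The difference $J(x)-J(y)$ solves the same linear equation as $J(x)$, with additional source terms of size at most $C_{q,\Lambda}|X(x)-X(y)|^\kappa|J(y)|$. Its initial value is $O(|x-y|^\kappa)$. By \eqref{eq:Kunita}, the Cauchy--Schwarz inequality and Gronwall's lemma,
\[
\E\sup_t|\nabla X_t(x)-\nabla X_t(y)|^q\le C_{q,\Lambda}|x-y|^{\kappa q}.
\]
Integrating in $x$ and $y$, we bound $\E\sup_t\|\nabla X_t\|^q_{W^{3\kappa/4,q}}$. For $q>4d/\kappa$ this space embeds in $C^{\kappa/2}$, which completes (i).

\emph{Step 3: two drifts.} The difference $V=U^1-U^2$ satisfies
\begin{align*}
V&=R\big(w+w\cdot\nabla U^2+u^1\cdot\nabla V\big),\\
(1-K_{u^1})\dot V&=R\big(\dot w+\dot w\cdot\nabla U^2+w\cdot\nabla\dot U^2\big)+K_{\dot u^1}V .
\end{align*}
The operator $R$ maps $H^{-1}$ to $L^2$ and $H^{-s}$ to $H^{1/2}$. So \eqref{eq:P2}, \eqref{eq:Ub} and Lemma \ref{lem:K} give
\[
\|V\|_{L^2}\le C\|w\|_{H^{-1}},\qquad\|\dot V\|_{L^2}\le C\big(\|w\|_{H^{-1}}+\|\dot w\|_{H^{-1}}\big),\qquad\|V\|_{H^{1/2}}\le C\|w\|_{H^{-s}}.
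\]
Both $s$ and $1/2+\kappa$ are less than $\alpha/2$. Hence \eqref{eq:DR}, \eqref{eq:P1} and \eqref{eq:P2} give
\[
\|\D V\|_{L^2(\HH)}\le C\|w+w\cdot\nabla U^2+u^1\cdot\nabla V\|_{H^{-\alpha/2}}\le C\|w\|_{H^{-s}} .
\]
Since $X^2$ preserves volume and $\|\nabla U^1\|_{L^\infty}\le1/2$,
\[
\|X^1-X^2\|_{L^2}\le2\|Y^1-Y^2\|_{L^2}+2\|V\|_{L^2}.
\]
Subtract the two equations \eqref{eq:Y}. The initial value is $V_0$. The drift is bounded in $L^2$ by $C\|X^1-X^2\|_{L^2}+\|\lambda V+\dot V\|_{L^2}$. By \eqref{eq:DU}, the stochastic integrand is bounded in $L^2(\HH)$ by $C\Lambda\|X^1-X^2\|_{L^2}+\|\D V\|_{L^2(\HH)}$. Assertion (iii) now follows from Doob's inequality and
\begin{equation}\label{eq:w}
\sup_{t\le\tau}\|w_t\|_{H^{-1}}^2\le2\|w_0\|_{H^{-1}}^2+2T\int_0^\tau\|\dot w\|_{H^{-1}}^2dt .
\end{equation}

\emph{Step 4: general drifts.} Let $u^n$ be spatial mollifications of $u$ with nonnegative kernels. They have the same bounds $B$ and $\Lambda$. By (iii), Gronwall's lemma and dominated convergence, their flows $X^n$ are Cauchy for the norm $(\E\sup_t\|\cdot\|_{L^2}^2)^{1/2}$. By interpolation with (i), a subsequence converges almost surely in $C^1$, uniformly in $t$.

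Since $\det\nabla X^n=1$, the inverses are uniformly Lipschitz along this subsequence, so they converge uniformly too. The limit $X$ is therefore an adapted family of volume preserving diffeomorphisms solving \eqref{eq:X}. Assertions (i) and (iii) pass to the limit.

To prove (ii), let $g$ be smooth and put $\varphi^n_r=g\circ(X^n_r)^{-1}$. The function $\varphi^n_r(\cdot+L_r)$ is Lipschitz in time and smooth in space, and it is transported by $\tilde u^n$. Using it as a test function, we find
\[
\langle\theta_t,\varphi^n_t\rangle-\langle\theta_0,g\rangle=\int_0^t\langle\theta_r,(u_r-u^n_r)\cdot\nabla\varphi^n_r\rangle\,dr .
\]
The gradients $\nabla\varphi^n$ stay bounded and $u^n\to u$ uniformly. In the limit, $\langle\theta_t\circ X_t,g\rangle=\langle\theta_0,g\rangle$.
\end{proof}

\section{Regularity of time averages}\label{sec:avg}

In this section $u$ is a $B$-admissible drift, not assumed to be H\"older continuous. Let $\theta$ be an adapted weak$^*$ solution with drift $u$ and $|\theta|\le M$. We study $\Theta_t=\int_0^t\theta_r\,dr$. Define
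\[
G=(1+\bar K_u)^{-1},\qquad\Phi=G\bar R\theta,\qquad\Psi=G\bar K_{\dot u}\Phi,\qquad\zeta=G\bar\D\bar R\theta .
\]
Since $\alpha/2-\kappa>1/2$, Lemmas \ref{lem:res} and \ref{lem:K} give the deterministic bounds
\begin{equation}\label{eq:Phib}
\|\Phi\|_{C^{1+\kappa}}+\|\Psi\|_{C^{1+\kappa}}+\sup_z\|\zeta(\cdot)(z)\|_{C^{1+\kappa}}+\|\zeta\|_{C^{1/2}(\HH)}\le C.
\end{equation}

\begin{lemma}
Let $\mathcal M_t=\int_0^t\!\int\zeta_{r-}(\cdot)(z)\,\tilde N(dr,dz)$, which is an $L^2$-valued martingale. Almost surely, for all $t\le T$,
\begin{equation}\label{eq:key}
\Theta_t=\Phi_0-\Phi_t+\int_0^t(\lambda\Phi_r-\Psi_r)\,dr+\mathcal M_t .
\end{equation}
\end{lemma}

\begin{proof}
Divide \eqref{eq:Ito} by $\lambda+\overline{\psi(k)}$. We find that $\phi=\bar R\theta$ is an $L^2$-valued semimartingale with
\[
d\phi=\big(\lambda\phi-(1+\bar K_u)\theta\big)dt+\int\bar\D\phi_{t-}(\cdot)(z)\,\tilde N(dt,dz).
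\]
By Lemma \ref{lem:K}, the adapted process $G$ is Lipschitz in time in the operator norm of $L^2$, and $\dot G=-G\bar K_{\dot u}G$. The product rule gives $d\Phi=(\lambda\Phi-\theta-\Psi)\,dt+d\mathcal M$.
\end{proof}

\begin{proposition}\label{prop:avg}
\begin{itemize}
\item[(i)] For each $\beta\in(0,1/2)$ there are $c,C>0$ such that, for all $a>0$,
\[
\PP\Big(\sup_{t\le T}\|\Theta_t\|_{C^\beta}>a\Big)\le C\exp(-ca^{1/\beta}).
\]
\item[(ii)] If $\tau\le T$ is a stopping time and $\|\theta_t\|_{C^{1/2}}\le M$ for $t<\tau$, then $\E\sup_{t\le\tau}\|\Theta_t\|_{C^{1+\kappa/2}}\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:Phib} and \eqref{eq:key}, it suffices to estimate $\mathcal M$. The same formulas and $|\Theta|\le MT$ show that $\|\Delta_j\mathcal M_t\|_{L^\infty}\le C_1$ for a deterministic $C_1$. By Bernstein's inequality, $\|\Delta_jf\|_{L^\infty}$ is at most twice the maximum of $|\Delta_jf|$ over a fixed grid of $C2^{jd}$ points.

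(i) Fix $x$. By \eqref{eq:Phib}, the martingale $\Delta_j\mathcal M_t(x)$ satisfies \eqref{eq:Bern} with $b=v=C2^{-j}$. For $a\ge1$, a union bound gives
\[
\PP\Big(\sup_t\|\mathcal M_t\|_{C^\beta}>a\Big)\le\sum_{j:\;C_12^{j\beta}\ge a}C2^{jd}\exp\big(-ca^22^{j(1-2\beta)}\big).
\]
In this range of $j$ we have $a^22^{j(1-2\beta)}\ge c\,(a^{1/\beta}+2^{j(1-2\beta)})$. This proves (i).

(ii) Since $1/2+\alpha/2-\kappa>1+\kappa$, we now have $\|\zeta_t\|_{C^{1+\kappa}(\HH)}\le C$ for $t<\tau$. The stopped martingale satisfies \eqref{eq:Bern} with $b^2=v=C2^{-2j(1+\kappa)}$. Hence, for $a\ge1$,
\[
\PP\Big(\sup_{t\le\tau}\|\mathcal M_t\|_{C^{1+\kappa/2}}>a\Big)\le\sum_jC2^{jd}\exp\big(-ca2^{j\kappa/2}\big)\le Ce^{-ca/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:avgdiff}
Let $(\theta^i,u^i)$, $i=1,2$, be two pairs as above. Put $\eta=\theta^1-\theta^2$ and $w=u^1-u^2$. Let $\tau\le T$ be a stopping time such that $\|u^1_t\|_{C^\gamma}\le\Lambda$ for $t\le\tau$. Then
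\begin{align*}
\E\sup_{t\le\tau}\|\Theta^1_t-\Theta^2_t\|^2_{H^{-s}}\le{}& C\|w_0\|^2_{H^{-1}}+C\,\E\sup_{t\le\tau}\|\eta_t\|_{H^{-1}}^2\\
&+C\Lambda^2\,\E\int_0^\tau\big(\|\eta\|_{H^{-1}}^2+\|w\|_{H^{-s}}^2+\|\dot w\|_{H^{-1}}^2\big)dt .
\end{align*}
\end{proposition}

\begin{proof}
From the definitions,
\begin{align*}
\Phi^1-\Phi^2&=G^1\big(\bar R\eta-\bar K_w\Phi^2\big),\\
\Psi^1-\Psi^2&=G^1\big(\bar K_{\dot u^1}(\Phi^1-\Phi^2)+\bar K_{\dot w}\Phi^2-\bar K_w\Psi^2\big),\\
\zeta^1-\zeta^2&=G^1\big(\bar\D\bar R\eta-\bar R\divv(w\zeta^2)\big).
\end{align*}
In the first two lines use Lemma \ref{lem:K} on $L^2$, \eqref{eq:P2} with $\sigma=1$, and \eqref{eq:Phib}. This gives
\begin{align*}
\|\Phi^1-\Phi^2\|_{L^2}&\le C\big(\|\eta\|_{H^{-1}}+\|w\|_{H^{-1}}\big),\\
\|\Psi^1-\Psi^2\|_{L^2}&\le C\big(\|\eta\|_{H^{-1}}+\|w\|_{H^{-1}}+\|\dot w\|_{H^{-1}}\big).
\end{align*}
In the third line use \eqref{eq:Kneg}, then \eqref{eq:DR} with $-1+\alpha/2=-s$, and \eqref{eq:P5}. For $t\le\tau$ this gives
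\[
\|\zeta^1-\zeta^2\|_{H^{-s}(\HH)}\le C\Lambda\big(\|\eta\|_{H^{-1}}+\|w\|_{H^{-s}}\big).
\]
Subtract the two identities \eqref{eq:key}, and apply \eqref{eq:w} and Doob's inequality in the Hilbert space $H^{-s}$.
\end{proof}

\section{Stability and uniqueness of weak solutions}\label{sec:uni}

We show that every weak solution satisfies parts (ii) and (iii) of Theorem \ref{thm:main}. Uniqueness is a special case of (iii).

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \eqref{eq:mild}, $u$ is $B$-admissible for some $B$. With $\Theta_t=\int_0^t\rho_r\,dr$, integration by parts gives
\begin{equation}\label{eq:uTheta}
u_t=e^{-\mu t}u_0-\Pi(\Theta_te_d)+\mu\int_0^te^{-\mu(t-r)}\Pi(\Theta_re_d)\,dr .
\end{equation}
So Proposition \ref{prop:avg}(i) implies
\begin{equation}\label{eq:tail}
\PP\Big(\sup_{t\le T}\|u_t\|_{C^\gamma}>a\Big)\le C\exp(-ca^{1/\gamma}).
\end{equation}
For an integer $\Lambda>\|u_0\|_{C^\gamma}$, let $\tau_\Lambda=T\wedge\inf\{t:\|u_t\|_{C^\gamma}>\Lambda\}$. The norm is a supremum of countably many continuous adapted processes. Hence $\tau_\Lambda$ is a stopping time and $\|u_{t\wedge\tau_\Lambda}\|_{C^\gamma}\le\Lambda$.

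Proposition \ref{prop:flow} applies to the stopped drift, and its flow transports $\rho$ on $[0,\tau_\Lambda]$. By part (iii) of that proposition and Gronwall's lemma, the flows for $\Lambda<\Lambda'$ agree on $[0,\tau_\Lambda]$. Almost surely $\tau_\Lambda=T$ for large $\Lambda$, so these flows patch together.
\end{proof}

In particular $\|\rho_t\|_{L^\infty}=\|\rho_0\|_{L^\infty}$. Thus $B$ and the constants in \eqref{eq:tail} depend on the solution only through the bound $M$ on its data.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Put $\eta=\rho^1-\rho^2$, $w=u^1-u^2$ and $\mathcal D_t=\|\eta_t\|_{H^{-1}}+\|w_t\|_{H^{-s}}$. By \eqref{eq:mild}, $\|\dot w\|_{H^{-1}}\le C\mathcal D$. Fix an integer $\Lambda>M$. Let $\tau$ be the smaller of the two times $\tau_\Lambda$, and let $X^1,X^2$ be the flows of the stopped drifts.

We first compare $\eta$ with $X^1-X^2$, as in \cite{Lo,CDL}. Write $\eta_0=h_0+\divv h$, with $h_0,h$ deterministic and $\|h_0\|_{L^2}+\|h\|_{L^2}\le C\mathcal D_0$. For $t\le\tau$ and smooth $g$,
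\[
\langle\eta_t,g\rangle=\int\rho^1_0\,\big(g(X^1_t)-g(X^2_t)\big)\,dx+\int\eta_0\,g(X^2_t)\,dx .
\]
We have $|g(x)-g(y)|\le C|x-y|\,(g^*(x)+g^*(y))$, where $g^*$ is the Hardy--Littlewood maximal function of $|\nabla g|$. Both flows preserve volume, and $\|g^*\|_{L^2}\le C\|\nabla g\|_{L^2}$. Therefore
\begin{equation}\label{eq:eta}
\|\eta_t\|_{H^{-1}}\le CM\|X^1_t-X^2_t\|_{L^2}+\|h_0\|_{L^2}+\big\|\,|\nabla X_t^2|\,|h|\,\big\|_{L^2}.
\end{equation}
Let $f_1(t)$, $f_2(t)$ and $f_3(t)$ be the expected suprema over $[0,t\wedge\tau]$ of $\|X^1-X^2\|_{L^2}^2$, $\|\eta\|_{H^{-1}}^2$ and $\|w\|_{H^{-s}}^2$. They are finite. With $f=f_1+f_2+f_3$, we have
\begin{align*}
f_1(t)&\le C\mathcal D_0^2+C\Lambda^2\int_0^tf\,dr&&\text{by Proposition \ref{prop:flow}(iii)},\\
f_2(t)&\le Cf_1(t)+e^{C\Lambda^2}\mathcal D_0^2&&\text{by \eqref{eq:eta} and Proposition \ref{prop:flow}(i)},\\
f_3(t)&\le C\mathcal D_0^2+Cf_2(t)+C\Lambda^2\int_0^tf\,dr&&\text{by \eqref{eq:uTheta} and Proposition \ref{prop:avgdiff}}.
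\end{align*}
Substitute each line into the next and apply Gronwall's lemma. We obtain $\E\sup_{t\le\tau}\mathcal D_t^2\le e^{C\Lambda^2}\mathcal D_0^2$.

It remains to remove the stopping time. Let $\Xi$ be the smallest integer $\Lambda>M$ that bounds both $\sup_t\|u^i_t\|_{C^\gamma}$. On $\{\Xi=\Lambda\}$ we have $\tau=T$. By the Cauchy--Schwarz inequality and \eqref{eq:tail},
\[
\E\sup_{t\le T}\mathcal D_t\le\sum_\Lambda e^{C\Lambda^2}\mathcal D_0\,\PP(\Xi=\Lambda)^{1/2}\le C\mathcal D_0\sum_\Lambda\exp\big(C\Lambda^2-c\Lambda^{1/\gamma}\big).
\]
The series converges because $\gamma<1/2$.
\end{proof}

\section{No blow-up and existence of weak solutions}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\emph{Step 1: local theory.} Fix an integer $m>d/2+1$ and a path of $L$. Given $\rho$, the equation
\begin{equation}\label{eq:uvar}
\dot u=-\Pi\big(\mu(\rho)u+\rho e_d\big)
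\end{equation}
is a linear ODE in $H^m$. Given $u$, the function $\tilde\rho$ solves a classical transport equation. Translations are isometries, so the usual iteration, bounded in $H^m$ and contracting in $L^2$, applies with constants independent of $L$. It gives a unique maximal solution on an interval $[0,T^*)$, and this solution is adapted.

The standard product and commutator estimates \cite[Chapter 3]{MB} show that $\mathcal E=\|\rho\|_{H^m}+\|u\|_{H^m}$ satisfies
\[
\dot{\mathcal E}\le C\big(1+\|u\|_{W^{1,\infty}}+\|\nabla\rho\|_{L^\infty}\big)\mathcal E,\qquad
\|\nabla\rho_t\|_{L^\infty}\le\|\nabla\rho_0\|_{L^\infty}\exp\int_0^t\|\nabla u\|_{L^\infty}dr .
\]
Hence $T^*$ does not depend on $m$. It suffices to show that, for each $T$, almost surely
\begin{equation}\label{eq:goal}
\sup_{t<T\wedge T^*}\|u_t\|_{W^{1,\infty}}<\infty .
\end{equation}

\emph{Step 2: a pathwise bound.} Since $|\rho|\le\|\rho_0\|_{L^\infty}$, Gronwall's lemma in \eqref{eq:uvar} gives deterministic bounds $\|u_t\|_{L^q}+\|\dot u_t\|_{L^q}\le C_q$ for $1<q<\infty$ and $t<T\wedge T^*$. Put $\Theta_t=\int_0^t\rho\,dr$ and $\Theta'_t=\int_0^t\mu(\rho)\,dr$. We claim that, for $0<\beta<\beta'$,
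\begin{equation}\label{eq:claim}
\|u_t\|_{C^\beta}\le C\Big(1+\sup_{r\le t}\big(\|\Theta_r\|_{C^{\beta'}}+\|\Theta'_r\|_{C^{\beta'}}\big)\Big).
\end{equation}
Indeed, \eqref{eq:Bony} and integration by parts in time give
\[
\int_0^t\mu(\rho)u\,dr=\sum_j\Big(S_ju_t\,\Delta_j\Theta'_t-\int_0^tS_j\dot u\,\Delta_j\Theta'\,dr+\int_0^t\Delta_ju\,S_{j-1}\mu(\rho)\,dr\Big).
\]
Choose $q$ with $d/q\le\beta'-\beta$. By Bernstein's inequality, the $j$-th term is bounded by
\[
C2^{-j\beta}\Big(\sup_{r\le t}\|\Theta'_r\|_{C^{\beta'}}+\int_0^t\|u_r\|_{C^\beta}\,dr\Big).
\]
The claim follows from \eqref{eq:LP}, \eqref{eq:uvar} and Gronwall's lemma.

\emph{Step 3: the bootstrap.} Let $\sigma_n=T\wedge\inf\{t:\mathcal E_t\ge n\}$, so that $\sigma_n\uparrow T\wedge T^*$. The Lipschitz drifts $u_{\cdot\wedge\sigma_n}$ are $B$-admissible with $B$ independent of $n$. The solutions of the linear equation with this drift and data $\rho_0$, $\mu(\rho_0)$ agree with $\rho$, $\mu(\rho)$ up to time $\sigma_n$.

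Call a quantity \emph{controlled} if its supremum over $[0,\sigma_n]$ is bounded in probability, uniformly in $n$. By Proposition \ref{prop:avg}(i) and \eqref{eq:claim} with $\beta=\gamma<\beta'<1/2$, the norm $\|u\|_{C^\gamma}$ is controlled.

Next, stop also when this norm exceeds $\Lambda$. Proposition \ref{prop:flow} and the inequality $\|\nabla(X_t^{-1})\|_{L^\infty}\le C\|\nabla X_t\|_{L^\infty}^{d-1}$ bound $\|\nabla\rho\|_{L^\infty}$ in probability up to that time, uniformly in $n$. Since $\Lambda$ is arbitrary, $\|\rho\|_{C^{1/2}}$ and $\|\mu(\rho)\|_{C^{1/2}}$ are controlled.

Finally, stop when one of these two norms exceeds a given level. Proposition \ref{prop:avg}(ii) and \eqref{eq:claim}, with $\beta=1+\kappa/4$ and $\beta'=1+\kappa/2$, show in the same way that $\|u\|_{W^{1,\infty}}$ is controlled. Its supremum over $[0,\sigma_n]$ increases with $n$, so the limit is almost surely finite. This is \eqref{eq:goal}.
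\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Uniqueness was proved in Section \ref{sec:uni}. For existence, mollify the data, and let $(\rho^n,u^n)$ be the global solutions given by Theorem \ref{thm:smooth}. By \eqref{eq:stab} they converge in probability in $H^{-1}\times H^{-s}$, uniformly on $[0,T]$, to an adapted pair $(\rho,u)$ with $|\rho|\le\|\rho_0\|_{L^\infty}$.

By \eqref{eq:tail} and interpolation, $u^n$ also converges in probability in $C([0,T];L^2)$. Along a subsequence both convergences are almost sure. Then $\tilde u^n\tilde\rho^n\to\tilde u\tilde\rho$ in distributions, $\tilde\rho$ is weakly$^*$ continuous, and \eqref{eq:mild} passes to the limit.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $f$ be the $2\pi$-periodic function with $f(0)=0$ and $f(y)=(\pi-y)/2$ on $(0,2\pi)$. The pair
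\[
\rho_t(x)=f(x_1-L^1_t),\qquad u_t(x)=-e_d\int_0^te^{-\mu(t-r)}f(x_1-L^1_r)\,dr
\]
is a weak solution. Equation \eqref{eq:X} is triangular, and its unique solution satisfies $X_T(x)=x+L_T-Z(x_1)e_d$, where
\[
Z(y)=\int_0^T\!\!\int_0^te^{-\mu(t-r)}f(y+L^1_t-L^1_r)\,dr\,dt .
\]
Let $\varpi$ be the occupation measure of $L^1$ on $[0,T]$. Since $f(y+\eps)-f(y-\eps)\ge\pi\mathbf 1_{\{|y|<\eps\}}-\eps$,
\[
Z(\eps)-Z(-\eps)\ge\tfrac\pi2e^{-\mu T}(\varpi\otimes\varpi)\{|y-y'|<\eps\}-\tfrac12T^2\eps .
\]
If $Z$ is Lipschitz, then $(\varpi\otimes\varpi)\{|y-y'|<\eps\}=O(\eps)$. The mollifications of $\varpi$ are then bounded in $L^2(\R)$, so $\varpi$ is absolutely continuous. However, by Hawkes's theorem \cite[Chapter V, Theorem 1]{Be}, a real L\'evy process whose symbol $\psi_1$ satisfies $\int\operatorname{Re}(1+\psi_1)^{-1}=\infty$ has almost surely a singular occupation measure.
\end{proof}

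\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
For $n\ge1$, the pair $\rho_t=\sin(n(x_d-L^d_t))$, $u=0$, is a solution. Add to its initial density the perturbation $\eps\operatorname{Re}h_0$, where $h_0=e^{inx_1}(1+e^{inx_d})$.

Fix $n$. The $H^m$ energy estimate for the perturbation does not depend on $L$. For small $\eps$ it shows that the perturbed solution exists on $[0,T]$ and stays within $O(\eps)$ of the unperturbed one. The quadratic terms are then $O(\eps^2)$ in $L^2$. Hence, uniformly in $\omega$,
\[
\tilde\rho^\eps_t=\sin(ny_d)+\eps\operatorname{Re}h_t+O(\eps^2)\quad\text{in }L^2,
\]
where $h$ solves the linearized equation
\[
\partial_th_t(y)=n\cos(ny_d)\int_0^te^{-\mu(t-r)}(Qh_r)(y+L_t-L_r)\,dr
\]
and $Q$ has symbol $1-k_d^2/|k|^2$.

Put $k_l=ne_1+nle_d$ and $a_l(t)=\E\hat h_t(k_l)$ for $l\in\mathbb Z$. Since $L_t-L_r$ is independent of $h_r$,
\[
\dot a_l(t)=\frac n2\sum_{l'=l\pm1}\frac1{1+l'^2}\int_0^te^{-(\mu+\psi(k_{l'}))(t-r)}a_{l'}(r)\,dr .
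\]
By symmetry $\psi$ is real, so all the kernels are nonnegative. Initially $a_0=a_1=1$ and the other $a_l$ vanish. Put $b_n=\mu+\max(\psi(k_0),\psi(k_1))$. Comparing Picard iterates, we get $a_l\ge0$ and $a_0,a_1\ge g$, where
\[
\dot g(t)=\frac n4\int_0^te^{-b_n(t-r)}g(r)\,dr,\qquad g(0)=1 .
\]
Equivalently, $\ddot g+b_n\dot g=ng/4$ with $\dot g(0)=0$. Thus
\[
a_0(T)\ge\tfrac12e^{\omega_nT},\qquad\omega_n=\frac{n}{2\big(b_n+\sqrt{b_n^2+n}\,\big)} .
\]
Suppose that \eqref{eq:stab} holds. Divide it by $\eps$ and let $\eps\to0$. Since $\|h_0\|_{H^{-1}}\le2/n$, we obtain a bound on $a_0(T)$ independent of $n$. But $b_n=o(n)$, so $\omega_n\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
By \cite{ABC1,ABC2}, there is a compactly supported, autonomous, divergence free field $b\in\bigcap_{\beta<1}C^\beta(\R^2)$ for which $\partial_t\vartheta+\divv(b\vartheta)=0$ has a nonzero bounded solution with $\vartheta_0=0$. Put $\ell(t)=\int_0^te^{-\mu r}dr$. After rescaling space and time, we may regard $b$ and $\vartheta$ as defined on $\T^2$, and assume that $\vartheta$ does not vanish identically before time $\ell(T)$.

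Let $\rho_0=0$ and $u_0=(b(x_1,x_2),0,\dots,0)$. One solution is $(0,e^{-\mu t}u_0)$. Since $d\ge3$, another is
\[
\rho_t(x)=\vartheta_{\ell(t)}(x_1,x_2),\qquad u_t=e^{-\mu t}u_0-e_d\int_0^te^{-\mu(t-r)}\rho_r\,dr.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ag} A. Agresti, On the absence of blow-up in the 3D Navier--Stokes equations with transport noise, arXiv:2607.15140.
\bibitem{ABC1} G. Alberti, S. Bianchini, G. Crippa, Structure of level sets and Sard-type properties of Lipschitz maps, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 12 (2013).
\bibitem{ABC2} G. Alberti, S. Bianchini, G. Crippa, A uniqueness result for the continuity equation in two dimensions, \emph{J. Eur. Math. Soc.} 16 (2014).
\bibitem{BGM} M. Bagnara, L. Galeati, M. Maurelli, Regularization by rough Kraichnan noise for the generalised SQG equations, arXiv:2405.12181.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
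\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{BPZZ} Z. Brze\'zniak, E. Priola, J. Zhai, J. Zhu, Stochastic transport equation with L\'evy noise, arXiv preprint, December 2025.
\bibitem{CCF} A. Castro, D. C\'ordoba, D. Faraco, Mixing solutions for the Muskat problem, \emph{Invent. Math.} 226 (2021).
\bibitem{CCFGL} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, M. L\'opez-Fern\'andez, Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves, \emph{Ann. of Math.} 175 (2012).
\bibitem{CG} R. Catellier, M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{CM} M. Coghi, M. Maurelli, Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity, arXiv:2308.03216.
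\bibitem{CFG} D. C\'ordoba, D. Faraco, F. Gancedo, Lack of uniqueness for weak solutions of the incompressible porous media equation, \emph{Arch. Ration. Mech. Anal.} 200 (2011).
\bibitem{CDL} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008).
\bibitem{DR} R. Duboscq, A. R\'eveillac, Stochastic regularization effects of semi-martingales on random functions, arXiv:1507.05579.
\bibitem{DvZ} K. Dzhaparidze, J. H. van Zanten, On Bernstein-type inequalities for martingales, \emph{Stochastic Process. Appl.} 93 (2001).
\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, \emph{Invent. Math.} 180 (2010).
\bibitem{FL} F. Flandoli, D. Luo, High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations, \emph{Probab. Theory Related Fields} 180 (2021).
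\bibitem{GL} L. Galeati, D. Luo, Weak well-posedness by transport noise for a class of 2D fluid dynamics equations, arXiv:2305.08761.
\bibitem{GLP} L. Galeati, E. Luongo, U. Pappalettera, Anomalous properties of 2D active scalars perturbed by rough transport noise, arXiv:2609.25897.
\bibitem{GM} B. Gess, M. Maurelli, Well-posedness by noise for scalar conservation laws, \emph{Comm. Partial Differential Equations} 43 (2018).
\bibitem{Ku} H. Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms, in \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004.
\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).
\bibitem{MB} A. Majda, A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{NB} D. A. Nield, A. Bejan, \emph{Convection in Porous Media}, 5th ed., Springer, 2017.
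\bibitem{Pr} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes, \emph{Osaka J. Math.} 49 (2012).
\bibitem{RZZ} C. Ren, J. Zhai, J. Zhu, The stochastic Euler equations driven by jump noise, arXiv:2612.26223.
\bibitem{Sz} L. Sz\'ekelyhidi Jr., Relaxation of the incompressible porous media equation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012).
\bibitem{Va} P. Vadasz, Coriolis effect on gravity-driven convection in a rotating porous layer heated from below, \emph{J. Fluid Mech.} 376 (1998).
\bibitem{Zh} G. Zhao, SDEs with random and irregular coefficients, arXiv:2003.04436.
\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Math. USSR-Sb.} 22 (1974).
\end{thebibliography}
\end{document}
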